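\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V^{\omega}}
\newcommand{\Z}[1]{\mathsf Z(#1)}
\newcommand{\ind}{\mathsf i}
\newcommand{\sltwo}{\mathfrak{sl}(2,\CC)}
\newcommand{\emp}{\varnothing}

\begin{document}

\title{\bf Common zeros of analytic vector fields on real and complex
surfaces: a short proof of the Hirsch--Turiel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a nontrivial analytic vector field on a connected real or
complex 2-manifold, and $K$ a compact, relatively open subset of its
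zero set. Let $\G$ be a Lie algebra of analytic vector fields $Y$, each
satisfying $[Y,X]=fX$ for some continuous function $f$.
\smallskip

{\bf Theorem.} If $\G$ has no common zero in $K$, then $K$ is a
nonsingular curve, and the Poincar\'e-Hopf index of $X$ at $K$ is a
linear combination, with positive integer coefficients, of the Euler
characteristics of its components.
\smallskip

{\bf Corollary} (Hirsch and Turiel, for $\dim\G<\infty$). If the index
is nonzero then $\G$ has a common zero in $K$, except possibly when the
manifold is complex, the index is positive and even, and $\sltwo$ is a
quotient of $\G$.
\smallskip

The proof consists of one perturbation of $X$, the same over both
ground fields.
\end{abstract}

\tableofcontents

\section{Introduction}\label{se:intro}

A nonzero index forces one vector field to vanish somewhere. To obtain
a point where several vector fields vanish together, one needs
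relations among their brackets. On closed real surfaces of nonzero
Euler characteristic, {\sc Lima} \cite{Lima} found such points for
commuting fields and {\sc Plante} \cite{Plante} for finite-dimensional
nilpotent Lie algebras. {\sc Bonatti} \cite{Bonatti} replaced
compactness by a local index condition, for two commuting analytic
fields in real dimension at most four. Our subject is a theorem of this
local kind due to {\sc Hirsch \& Turiel} \cite{HT1}.

Manifolds are analytic over $\FF=\RR$ or $\CC$ and have no boundary.
Dimensions, lines and Lie algebras are taken over $\FF$. We write
$\V(M)$ for the Lie algebra of analytic vector fields on $M$, $\Z X$
for the zero set of a field $X$, and $\Z\G$ for the set of common zeros
of a family $\G$.

The following terms are those of \cite{HT1}. An {\em $X$-block} is a
compact, relatively open subset $K$ of $\Z X$. It has an {\em
isolating} neighborhood, that is, a precompact open set $U\supset K$
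with $\Z X\cap\overline U=K$. All sufficiently close continuous
approximations to $X$ with finitely many zeros in $U$ have the same sum
of local indices there. This sum, which does not depend on $U$, is the
{\em index} $\ind_K(X)$, and $K$ is {\em essential} if
$\ind_K(X)\neq0$. A field $Y$ {\em tracks} $X$ if $[Y,X]=fX$ with
$f\colon M\to\FF$ continuous, and a family tracks $X$ if all its
members do.

These hypotheses are in force throughout:
{\em
\begin{itemize}
\item $M$ is a connected 2-manifold over $\FF$,
\item $X\in\V(M)$ is not identically zero, and $K$ is an $X$-block,
\item $\G\subset\V(M)$ is a Lie algebra, of finite or infinite
dimension, that tracks $X$.
\end{itemize}}

\begin{theorem}[\sc Main]\label{th:main}
Suppose that $K$ is essential and that:
\begin{description}
\item[(*)] When $\FF=\CC$ and $\ind_K(X)$ is positive and even,
$\sltwo$ is not a quotient of $\G$.
\end{description}
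Then $\Z\G\cap K\neq\emp$.
\end{theorem}

For finite-dimensional $\G$ this is \cite[Theorem 1.1]{HT1}, in the
stronger form given in the abstract of that paper, where (*) is imposed
only for positive even indices. We deduce it in Section \ref{se:main}
from an index formula, proved in Sections \ref{se:track} and
\ref{se:index}:

\begin{theorem}\label{th:index}
Suppose $\Z\G\cap K=\emp$. Then $K$ is a compact 1-dimensional analytic
submanifold, and every element of $\G$ is tangent to it. Moreover:
\begin{description}
\item[(a)] If $\FF=\RR$ then $\ind_K(X)=0$.
\item[(b)] If $\FF=\CC$ then $\ind_K(X)=\sum_C m_C\,\chi(C)$, where $C$
runs over the components of $K$ and each $m_C$ is a positive integer.
\end{description}
\end{theorem}

Since quotients of solvable Lie algebras are solvable, Theorem
\ref{th:main} gives:

\begin{corollary}
If $K$ is essential and $\G$ is solvable, then $\Z\G$ meets $K$. In
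particular, an analytic field that tracks $X$ has a zero in every
essential $X$-block.
\end{corollary}

\subsection{Earlier proofs}

The proof in \cite{HT1} first shows that each $Y\in\G$ vanishes
somewhere on $K$, using two different perturbations according to the
size of the set where $X$ and $Y$ are dependent. It then goes through
Lie's classification of finite-dimensional algebras of vector fields on
a curve. The case $\sltwo$ calls for a Levi subalgebra, the stability
theorem for a simply connected compact leaf, and local normal forms for
$\sltwo$ acting on a surface. None of these steps is needed here. The
brackets between elements of $\G$ enter only in the last paragraph of
the proof.

For real surfaces a shorter argument is known. {\sc Hirsch \& Turiel}
\cite[Section 2.1]{HT2}, extending work of {\sc Hirsch} \cite{H2},
treat any smooth $X$ that is not flat at any point of $K$, with no
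finiteness condition on the tracking fields. They show that near $K$
the field $X$ lies in a line field. If the orthogonal line bundle is
trivial they perturb $X$ by a section of it with no zeros on $K$, and
otherwise they pass to a double covering. Lemma \ref{le:box}, the line
field and the orthogonal perturbation below are taken from these
papers; see also \cite[Proposition 4.1]{HT1}.

What we add is to let the perturbing section have zeros, and to count
them. Over $\RR$ a change of sign shows that the count is zero, which
removes the distinction of cases and the covering. Over $\CC$, where
the main simplification lies, the count is a multiple of the degree of
a line bundle on each component of $K$, and it can be evaluated
directly.

Both calculations adapt classical facts on the Euler class: it is
2-torsion in odd rank, and multiplicative on direct sums ({\sc Milnor
\& Stasheff} \cite[\S9]{MS}). Proposition \ref{pr:line}(c) is a case of
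the usual description of the tangent bundle of a foliation by the zero
divisor of a vector field ({\sc Brunella} \cite{Brunella}). The normal
bundle of $K$ was already used, for $K$ a torus, by {\sc Hirsch}
\cite{H1}. The proof below assumes no result from these sources.

\section{Examples}\label{se:ex}

In this section $\Sigma$ is a compact connected Riemann surface,
$M=\Sigma\times\CC$ with coordinate $y$ on the second factor,
$K=\Sigma\times\{0\}$, and $n\ge1$. The two examples show the two
situations that will occur in the proof.

\begin{example}
Let $X=y^n\,\partial/\partial y$, whose direction is transverse to $K$.
Add to $X$ a small smooth vector field on $\Sigma$ with nondegenerate
zeros. Each of these zeros, of index $\pm1$, gives a zero of index
$\pm n$ in $M$, so $\ind_K(X)=n\chi(\Sigma)$. For $\Sigma=\CC P^1$ the
algebra $\V(\Sigma)\cong\sltwo$ commutes with $X$ and has no common
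zero (compare \cite[Model 2.1]{HT1}, where $n=2$). Thus:
\begin{itemize}
\item {\em Condition {\rm (*)} is needed for every positive even value
of the index.}
\end{itemize}
\end{example}

\begin{example}
Let $\Sigma$ be a torus with translation field $\partial/\partial x$,
and let $X=y^n\,\partial/\partial x$, whose direction is tangent to
$K$. The nowhere zero field $\partial/\partial x$ tracks $X$. Since
$X+\varepsilon\,\partial/\partial y$ has no zeros for $\varepsilon>0$,
we have $\ind_K(X)=0=\chi(\Sigma)$.
\end{example}

\section{The line field given by tracking}\label{se:track}

\begin{lemma}\label{le:box}
Let $p\in K$ and $Y\in\G$, with $Y(p)\neq0$. There are arbitrarily
small analytic charts $(x,y)$ centered at $p$ in which
\begin{equation}\label{eq:box}
Y=\frac{\partial}{\partial x},\qquad X=y^nV,\qquad V(x,y)=u(x,y)\,W(y).
\end{equation}
Here $n\geq1$, the scalar function $u$ is continuous, the
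$\FF^2$-valued function $W$ is analytic, and neither $u$ nor $W$ has
zeros.
\end{lemma}

\begin{proof}
Choose a chart centered at $p$ in which $Y=\partial/\partial x$, with
image $D\times D$ for a small interval or disk $D$ about $0\in\FF$. The
relation $[Y,X]=fX$ reads $\partial X/\partial x=fX$. Solving this
linear equation along the segment from $(0,y)$ to $(x,y)$ gives
\[
X(x,y)=u(x,y)\,X(0,y),\qquad
u(x,y)=\exp\Big(x\int_0^1f(tx,y)\,dt\Big).
\]
The analytic function $y\mapsto X(0,y)$ vanishes at $0$. It is not
identically zero, since $X$ cannot vanish on a nonempty open subset of
$M$. So $X(0,y)=y^nW(y)$ with $n\ge1$ and $W(0)\neq0$. Shrink $D$ until
$W$ has no zeros.
\end{proof}

We call such a chart a {\em box}, and $n$ its {\em exponent}.

\begin{proposition}\label{pr:line}
Suppose $\Z\G\cap K=\emp$. Then $K$ has an isolating neighborhood $U$
that is a union of boxes, and:
\begin{description}
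\item[(a)] $K$ is a compact 1-dimensional analytic submanifold, and
every element of $\G$ is tangent to it.
\item[(b)] The fields $V$ in {\rm (\ref{eq:box})} span an analytic line
subbundle $L\subset TU$. On each component $C$ of $K$, it is either
everywhere tangent or everywhere transverse to $C$.
\item[(c)] The boxes meeting $C$ have a common exponent $n$, and
$L|C\cong N^{\otimes n}$ as topological line bundles over $\FF$, where
$N=(TM|C)/TC$ is the normal bundle.
\end{description}
\end{proposition}

\begin{proof}
By Lemma \ref{le:box}, every point of $K$ is the center of a box
contained in a fixed isolating neighborhood. Let $U$ be the union of
all such boxes.

(a) In each box, $K$ is the curve $y=0$. If $Y\in\G$ does not vanish at
$p\in K$, then $Y=\partial/\partial x$ in some box centered at $p$, so
$Y(p)$ is tangent to $K$.

(b) In each box $V$ spans the same line field as the analytic field
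$W$. Off $K$ this line field is spanned by $X$, so by continuity the
line fields of two boxes agree on their overlap. At the points $(x,0)$
of a box, $L$ is spanned by $W(0)$, which does not depend on $x$. Hence
the set where $L$ is tangent to $K$ is open and closed in $K$.

(c) Let $q\in C$ lie in two boxes, so that $X=y^nV=(y')^{n'}V'$ near
$q$. As $y$ and $y'$ are coordinate functions with the same zero set,
$y'=ay$ near $q$ with $a$ analytic and $a(q)\neq0$. Since $V$ and $V'$
are continuous and nonzero at $q$, it follows that $n=n'$ and
$V=a^nV'$. So the exponent is constant along $C$. Also $dy'=a\,dy$ at
$q$, and therefore the linear isomorphism
\[
N_q^{\otimes n}\to L_q,\qquad v^{\otimes n}\mapsto dy(v)^n\,V(q)
\]
is the same in both boxes. It depends continuously on $q$.
\end{proof}

\section{Calculation of the index}\label{se:index}

We use two textbook facts (see \cite{GH, HDT}).
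\begin{itemize}
\item The index of an isolated zero of a vector field is the local
degree of the map formed by its components in any continuous frame
oriented like the chart.
\item The degree of a complex line bundle on a compact connected
Riemann surface $C$ is the number of zeros, counted with signs, of any
smooth section transverse to the zero section. It is a topological
invariant, it is additive under tensor products, and
$\deg TC=\chi(C)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:index}]
Take $U$ and $L$ from Proposition \ref{pr:line}, whose part (a) is the
first assertion of the theorem. Write $TU=L\oplus E$, where $E$ is the
orthogonal complement of $L$ for a smooth Riemannian metric if
$\FF=\RR$, or a smooth Hermitian metric if $\FF=\CC$.

Choose a smooth section of $E|K$ transverse to the zero section. Its
zero set $P\subset K$ is finite. Extend it to a smooth section $S$ of
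$E$ with compact support in $U$; after scaling, $S$ is as small as we
please. Because $X$ lies in $L$ and $S$ in $E$, the fields $X\pm S$
vanish in $U$ exactly where both $X$ and $S$ do, that is, on $P$. So,
for either sign,
\begin{equation}\label{eq:sum}
\ind_K(X)=\sum_{p\in P}\ind_p(X\pm S).
\end{equation}

Fix $p\in P$ and a box centered at $p$. Near $p$ write $S=s\,e$, where
$e$ is a smooth nowhere zero section of $E$. We may assume the frame
$(e,V)$ is oriented like the chart: this is automatic over $\CC$, and
over $\RR$ we can replace $e$ by $-e$. Then $\ind_p(X\pm S)$ is the
local degree at the origin of
\begin{equation}\label{eq:local}
(x,y)\mapsto\big(\pm s(x,y),\;y^n\big).
\end{equation}

{\em Assume $\FF=\RR$.} The two maps (\ref{eq:local}) differ by a
reflection of $\RR^2$, so their degrees are opposite. By
(\ref{eq:sum}), $\ind_K(X)=-\ind_K(X)$. This proves (a).

{\em Assume $\FF=\CC$}, and take the plus sign. On a small fixed
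polydisk, each of the maps $\big(s(x,ty),y^n\big)$, $0\le t\le1$,
vanishes only at the origin. Hence $\ind_p(X+S)$ is the local degree of
the product map $\big(s(x,0),y^n\big)$, which is $n$ times the sign of
$p$ as a zero of $S|K$. A component $C$ of $K$ with exponent $n$
therefore contributes $n\deg(E|C)$ to (\ref{eq:sum}).

Now $E\cong TU/L$, and Proposition \ref{pr:line}(b) leaves two
possibilities. If $L$ is transverse to $C$, then $E|C\cong TC$ and the
contribution is $n\chi(C)$. If $L|C=TC$, then $E|C\cong N$, and by
Proposition \ref{pr:line}(c) the contribution is
\[
n\deg N=\deg(L|C)=\deg TC=\chi(C).
\]
This proves (b), with $m_C=n$ in the first case and $m_C=1$ in the
second.
\end{proof}

\section{Proof of the main theorem}\label{se:main}

Suppose that $K$ is essential and $\Z\G\cap K=\emp$. We show that (*)
fails.

By Theorem \ref{th:index}(a), $\FF=\CC$. Each component $C$ of $K$ is a
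compact Riemann surface on which some element of $\G$ restricts to a
nontrivial holomorphic vector field. The zeros of such a field are
isolated and have positive index, so $\chi(C)\geq0$, that is,
$\chi(C)\in\{0,2\}$. Since $\ind_K(X)\neq0$, Theorem \ref{th:index}(b)
shows that $\ind_K(X)$ is positive and even, and that some component
$C$ has genus zero. This component is biholomorphic to $\CC P^1$.

Recall that $\V(\CC P^1)\cong\sltwo$, the zeros of a vector field being
the eigenlines in $\CC^2$ of the corresponding matrix. Restriction to
$C$ thus gives a homomorphism $\G\to\sltwo$ whose image has no common
eigenline. A proper subalgebra of $\sltwo$ has dimension at most two,
so it is solvable and has a common eigenline by Lie's theorem. Hence
the homomorphism is onto, and (*) fails. \qed

\begin{thebibliography}{99}

\bibitem{Bonatti} C. Bonatti, {\em Champs de vecteurs analytiques
commutants, en dimension 3 ou 4: existence de z\'eros communs},
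Bol. Soc. Brasil. Mat. (N.S.) {\bf 22} (1992), 215--247.

\bibitem{Brunella} M. Brunella, {\em Birational Geometry of
Foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{GH} P. Griffiths \& J. Harris, {\em Principles of Algebraic
Geometry}, Wiley, 1978.

\bibitem{HDT} M. W. Hirsch, {\em Differential Topology}, Graduate Texts
in Mathematics 33, Springer, 1976.

\bibitem{H1} M. W. Hirsch, {\em Zero sets of Lie algebras of analytic
vector fields on real and complex 2-manifolds}, arXiv:1310.0081.

\bibitem{H2} M. W. Hirsch, {\em Common zeroes of families of smooth
vector fields on surfaces}, arXiv:1506.02185.

\bibitem{HT1} M. W. Hirsch \& F.-J. Turiel, {\em Zero sets of Lie
algebras of analytic vector fields on real and complex 2-dimensional
manifolds, II}, arXiv:1606.08322. Journal version in Ergodic Theory
Dynam. Systems, published online 2017. Numbering refers to the arXiv
version.

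\bibitem{HT2} M. W. Hirsch \& F.-J. Turiel, {\em Primary singularities
of vector fields on surfaces}, arXiv:1807.04533.

\bibitem{Lima} E. Lima, {\em Common singularities of commuting vector
fields on 2-manifolds}, Comment. Math. Helv. {\bf 39} (1964), 97--110.

\bibitem{MS} J. Milnor \& J. Stasheff, {\em Characteristic Classes},
Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem{Plante} J. Plante, {\em Fixed points of Lie group actions on
surfaces}, Ergodic Theory Dynam. Systems {\bf 6} (1986), 149--161.

\end{thebibliography}

\end{document}
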